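# A short proof of exponential decay for eigenfunctions of magnetic no-pair operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matte and Stockmeyer proved that eigenfunctions of the magnetic no-pair (Brown–Ravenhall) operator with eigenvalue below 1 are smooth away from the nucleus, and that all their derivatives decay exponentially. We give a short, self-contained proof with the same decay rates and weaker hypotheses. Cauchy's formula turns the nonlocal eigenvalue equation into a family of local Dirac equations, to which two elementary estimates apply. Independently, we give short proofs of the accompanying spectral results and remove a Lipschitz hypothesis at critical coupling.

## 1. Results

Let $\mathcal H=L^2(\mathbb R^3;\mathbb C^4)$, with inner product linear in the second argument. Write $p=-i\nabla$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. The Sobolev norm $\|u\|_s=\|\langle p\rangle^su\|$ is understood to be infinite if $u\notin H^s$. Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the standard Dirac matrices. They are Hermitian, anticommute, and have square $1$. Throughout we assume:

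> **(H)** $A\in L^\infty_{\rm loc}(\mathbb R^3;\mathbb R^3)$. The potential $V$ is a measurable function with values in the Hermitian $4\times4$ matrices, $|V(x)|\le\gamma/|x|+C$ for some $\gamma,C>0$, and $V(x)\to0$ as $|x|\to\infty$.

Put
$$D_0=\alpha\cdot p+\beta,\qquad D=D_0+\alpha\cdot A,\qquad P=\mathbf 1_{(0,\infty)}(D).$$
The *no-pair operator* is the symmetric operator $B_{\min}=P(D+V)$ in $P\mathcal H$, with domain $PC_c^\infty$. Finally, set
$$\gamma_c=\frac2{\pi/2+2/\pi},\qquad \Delta(\lambda)=\sqrt{1-\max(\lambda,0)^2}\quad(\lambda<1).$$

**Theorem 1.** *Assume (H). Let $\lambda<1$ and $B_{\min}^*\phi=\lambda\phi$. This covers the eigenvectors of every self-adjoint extension of $B_{\min}$. Let $0\le a<\Delta(\lambda)$.*

*(i) We have $e^{a|x|}\phi\in\mathcal H$.*

*(ii) If $A$ and $V$ are smooth on $\mathbb R^3\setminus\{0\}$, then so is $\phi$. For every multi-index $\nu$ there is a constant $C$ such that, with $m=|\nu|+2$,*
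$$|\partial^\nu\phi(x)|\le C\,M_m(x)^{2m}e^{-a|x|}\qquad(|x|\ge1).$$
*Here $M_m(x)=1+\|A\|_{C^m}+\|V\|_{C^m}$, with norms taken on the ball of radius $1/2$ about $x$.*

*(iii) If moreover $A$, $V$ and each of their derivatives are $O(e^{\varepsilon|x|})$ at infinity for every $\varepsilon>0$, then for every $\nu$ there is a constant $C$ such that*
$$|\partial^\nu\phi(x)|\le Ce^{-a|x|}\qquad(|x|\ge1).$$

**Theorem 2.** *Assume (H) with $\gamma\le\gamma_c$. Then $B_{\min}$ is bounded below, and its Friedrichs extension $B$ satisfies $\sigma_{\rm ess}(B)\subset[1,\infty)$. If $\gamma<\gamma_c$, the form domain of $B$ is $P\operatorname{dom}|D|^{1/2}$.*

### Previous results

For $A=0$, Evans, Perry and Siedentop [EPS] identified $\gamma_c$ as the critical constant for semiboundedness. Exponential decay in $L^2$ was proved by Bach and Matte [BM] for $\gamma<1/2$, and by Morozov [Mo] for many particles. Their rates are smaller than $\Delta(\lambda)$.

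The best previous result is the main theorem of Matte and Stockmeyer [MS, Theorem 2.3]. It is Theorem 1(iii) for the extension $B$, under three additional assumptions: $\gamma\le\gamma_c$, $A$ is also smooth at $0$, and the derivatives of $V$ are bounded at infinity. Their Theorems 2.1 and 2.2 give our Theorem 2 and Theorem 1(i) for $B$, with Lipschitz assumptions on $A$ when $\gamma=\gamma_c$.

Their proof starts from weighted commutator estimates for $P$. It localizes spectral subspaces by the Helffer–Sjöstrand formula. It then proves discreteness of the spectrum, using a domain theorem of Tix at critical coupling, and treats $\lambda<0$ by a second argument. Regularity comes from weighted resolvent expansions of arbitrary order.

Könenberg and Matte [KM] later streamlined the $L^2$ part for quantized fields, still using commutator estimates and the Helffer–Sjöstrand formula. I know of no other proof of the pointwise theorem.

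### What is new

The main contribution is the proof of Theorem 1, which is entirely contained in Section 2. Its new step is Lemma 3, after which the projection $P$ no longer appears. None of the tools just listed is needed, and all $\lambda<1$ and all couplings are treated together. The greater generality and the explicit bound (ii) require no extra work.

Sections 3 and 4 are independent of Section 2. Section 3 proves Theorem 2, whose new feature is that $A$ need only be locally bounded at $\gamma=\gamma_c$. Section 4 reproves the existence of eigenvalues, the remaining no-pair theorem of [MS, Section 2].

Several ingredients are classical. Writing an eigenfunction as a Green operator applied to $V\phi$ is standard; see [CMS] for relativistic operators. The weights follow Combes–Thomas [CT] and Agmon [Ag]. Lemma 4 is known ([BG], [MS, Lemma 3.1]), and we include a short proof.

Adding a variable to make a problem local is in the spirit of Caffarelli–Silvestre [CS]. For $A=0$, Coti Zelati and Nolasco [CN] proposed a half-space formulation as a route to regularity and decay. Their formulation retains a nonlocal potential.

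## 2. Proof of Theorem 1

### 2.1. Standard facts

For smooth $\chi$ and $u\in\mathcal H$ we have, in distributions,
$$D(\chi u)=\chi Du-i(\alpha\cdot\nabla\chi)u.\tag{1}$$
If $u,Du\in\mathcal H$ and $\chi\in C_c^\infty$, it follows that
$$\|\chi u\|_1=\|D_0(\chi u)\|\le C_\chi(\|Du\|+\|u\|).$$
Cutting off on a large scale and mollifying therefore approximates $u$ in graph norm. Hence $D$ is self-adjoint on $\operatorname{dom}D=\{u\in\mathcal H:Du\in\mathcal H\}\subset H^1_{\rm loc}$, with core $C_c^\infty$.

Since $\beta D+D\beta=2$,
$$\operatorname{Re}\langle\beta u,Du\rangle=\|u\|^2\qquad(u\in\operatorname{dom}D).\tag{2}$$
In particular $|D|\ge1$. The local $H^1$ bound and Hardy's inequality $\||x|^{-1}u\|\le2\|u\|_1$ now show that $VD^{-1}$ is bounded.

Thus the closure of $B_{\min}$ acts as $P(D+V)$ on all of $\mathcal D_+:=P\operatorname{dom}D$. The hypothesis on $\phi$ therefore gives
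$$P\phi=\phi,\qquad\langle(D+V-\lambda)\psi,\phi\rangle=0\quad(\psi\in\mathcal D_+).\tag{3}$$

### 2.2. A local form of the eigenvalue equation

Since $a<\Delta(\lambda)$, we can fix $\mu$ with
$$\mu>\max(\lambda,0),\qquad\mu^2+a^2<1.$$
Write $z=\mu+iy$ for $y\in\mathbb R$.

**Lemma 3.** *There is a bounded family $(u_y)_{y\in\mathbb R}$ in $\mathcal H$ such that*
$$(D-z)u_y=V\phi\quad\text{in distributions.}\tag{4}$$
*Moreover, there is a constant $C_0$ such that, for all $s\ge0$ and all bounded smooth real functions $f$,*
$$\|f\phi\|_s\le C_0N_s(f),\qquad\text{where}\quad N_s(f):=\sup_y\,\langle y\rangle^{1/2}\|fu_y\|_s.\tag{5}$$

*Proof.* Let $v=(VD^{-1})^*\phi\in\mathcal H$. Then $\langle D\psi,v\rangle=\langle V\psi,\phi\rangle$ for $\psi\in\operatorname{dom}D$, so $Dv=V\phi$ in distributions. Put
$$u_y=D(D-z)^{-1}v=v+z(D-z)^{-1}v.$$
The first expression gives $\|u_y\|\le\|v\|/(1-\mu)$, and the second gives (4).

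For real $t\ne\mu$, Cauchy's formula gives
$$\int_{\mathbb R}\frac1{t-z}\,\frac{dy}{2\pi(z-\lambda)}=\begin{cases}(t-\lambda)^{-1},&t>\mu,\\0,&t<\mu.\end{cases}$$
(Close the contour to the left in the first case and to the right in the second.) By the spectral theorem, the norm-convergent integral
$$G=\int_{\mathbb R}(D-z)^{-1}\frac{dy}{2\pi(z-\lambda)}$$
is self-adjoint, commutes with $D$, maps $\mathcal H$ into $\mathcal D_+$, and satisfies $(D-\lambda)G=P$.

For $h\in C_c^\infty$, take $\psi=Gh$ in (3). This gives
$$\langle h,\phi\rangle=-\langle VGh,\phi\rangle=-\langle Dh,Gv\rangle=-\int_{\mathbb R}\langle h,u_y\rangle\frac{dy}{2\pi(z-\lambda)}.$$
Replacing $h$ by $fh$, we obtain
$$|\langle h,f\phi\rangle|\le\|h\|_{-s}\,N_s(f)\int_{\mathbb R}\frac{dy}{2\pi|z-\lambda|\langle y\rangle^{1/2}}.$$
The last integral is finite, so (5) follows by duality. ∎

From now on we use only the conclusions of Lemma 3.

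### 2.3. Decay in $L^2$

**Lemma 4.** *There is $C_1=C_1(a,\mu)$ such that, for every bounded smooth real $F$ with $|\nabla F|\le a$,*
$$\langle y\rangle\|e^Fw\|\le C_1\|e^F(D-z)w\|\qquad(w\in\operatorname{dom}D,\ y\in\mathbb R).$$

*Proof.* Put $g=e^Fw\in\operatorname{dom}D$ and
$$h=e^F(D-z)w=(D-z+i\alpha\cdot\nabla F)g.$$
The matrix $i\beta\alpha\cdot\nabla F-\mu\beta$ is Hermitian, and its square is $|\nabla F|^2+\mu^2$. Hence, by (2),
$$\operatorname{Re}\langle\beta g,h\rangle=\|g\|^2+\langle g,(i\beta\alpha\cdot\nabla F-\mu\beta)g\rangle\ge\delta\|g\|^2,$$
where $\delta=1-\sqrt{a^2+\mu^2}>0$. Thus $\|g\|\le\|h\|/\delta$. Also $|y|\|g\|\le\|(D-z)g\|\le\|h\|+\|g\|$. Take $C_1=1+2/\delta$. ∎

Let $\omega_R=\operatorname{ess\,sup}_{|x|\ge R}|V(x)|$, and fix $R$ so large that $C_0C_1\omega_R\le1/2$. Choose a smooth $\chi:\mathbb R^3\to[0,1]$ that vanishes for $|x|\le R$ and equals $1$ for $|x|\ge2R$. By (1) and (4),
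$$(D-z)(\chi u_y)=\chi V\phi-i(\alpha\cdot\nabla\chi)u_y.$$
The right side is in $\mathcal H$, so $\chi u_y\in\operatorname{dom}D$.

Apply Lemma 4 with $F=a\langle x\rangle/(1+\varepsilon\langle x\rangle)$, where $\varepsilon>0$. We get
$$N_0(e^F\chi)\le C_1\omega_R\|e^F\chi\phi\|+K,\qquad K=C_1\|e^{a\langle x\rangle}\nabla\chi\|_\infty\sup_y\|u_y\|.$$
Since $F$ is bounded, this shows that $N_0(e^F\chi)$ is finite. By (5), the first term on the right is at most $\frac12N_0(e^F\chi)$. Therefore
$$N_0(e^F\chi)\le2K,\qquad\|e^F\chi\phi\|\le2C_0K.$$
Let $\varepsilon\downarrow0$. Since $1-\chi$ has compact support, monotone convergence gives
$$\|e^{a|x|}\phi\|+\sup_y\|e^{a|x|}u_y\|<\infty.\tag{6}$$
This proves (i).

### 2.4. Derivatives

For $c\in\mathbb C^4$ and $\xi\in\mathbb R^3$,
$$|(\alpha\cdot\xi+\beta-iy)c|^2=(1+|\xi|^2+y^2)|c|^2\ge\langle\xi\rangle\langle y\rangle|c|^2.$$
By Plancherel's theorem,
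$$\langle y\rangle^{1/2}\|w\|_{s+1/2}\le\|(D_0-iy)w\|_s\qquad(w\in\mathcal H,\ s\ge0).\tag{7}$$
We use (7) and (5) to gain half a derivative at a time.

Fix an integer $m\ge2$ and a radius $r>0$. Let $|x_0|\ge2r$, let $U$ be the ball of radius $r$ about $x_0$, and put
$$M=1+\|A\|_{C^m(U)}+\|V\|_{C^m(U)}.$$
Choose real $\eta_0,\dots,\eta_{2m}\in C_c^\infty(U)$, all equal to $1$ near $x_0$, with $\eta_j=1$ on $\operatorname{supp}\eta_{j+1}$. We take them to be translates of fixed functions, so the constants below do not depend on $x_0$. Set
$$E_j=\|\eta_j\phi\|_{j/2}+\sup_y\|\eta_ju_y\|_{j/2}.$$
By (6), $E_0\le Ce^{-a|x_0|}$.

For $0\le j<2m$, equations (1) and (4) give
$$(D_0-iy)(\eta_{j+1}u_y)=(\eta_{j+1}V)\,\eta_j\phi+\big(\eta_{j+1}(\mu-\alpha\cdot A)-i\alpha\cdot\nabla\eta_{j+1}\big)\,\eta_ju_y.$$
The two coefficients on the right have $C^m$ norm at most $CM$. By the Leibniz rule and interpolation, they act on $H^{j/2}$ with norm at most $CM$. Hence (7) yields
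$$N_{(j+1)/2}(\eta_{j+1})\le CME_j,$$
and then (5) gives $E_{j+1}\le CME_j$. After $2m$ steps,
$$\|\eta_{2m}\phi\|_m\le CM^{2m}e^{-a|x_0|}.$$

The space $H^m(\mathbb R^3)$ embeds in $C_b^{m-2}(\mathbb R^3)$. Since $m$ and $r$ are arbitrary, $\phi$ is smooth away from $0$. Taking $r=1/2$ proves (ii).

Under the assumptions of (iii), $M_m(x)\le C_\varepsilon e^{\varepsilon|x|}$ for $|x|\ge1$. Apply (ii) with a rate $a'\in(a,\Delta(\lambda))$ and take $\varepsilon=(a'-a)/(2m)$. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Let $T=\alpha\cdot p$ and $Q=\mathbf 1_{(0,\infty)}(T)$. The constant $\gamma_c$ enters through the following published inequality, which involves no magnetic field.

**Frank's inequality** [F, (5.3)]. *For every $L>0$ there is $C_L$ such that*
$$\big\langle w,(|p|-\gamma_c|x|^{-1})w\big\rangle\ge L\|w\|_{1/4}^2-C_L\|w\|^2\qquad(w\in QH^1).\tag{8}$$

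In the notation of [F], take $t=1/4$ and $l$ small. The inequality there is written for two-spinors $\psi$, which correspond to $w=2^{-1/2}(\psi,\ |p|^{-1}\sigma\cdot p\,\psi)$.

We also use $\||x|^{-s}u\|\le C\|u\|_s$ for $0\le s\le1$, which follows from Hardy's inequality by interpolation.

The strategy of localizing and comparing with $A=0$ is that of [MS]. Könenberg, Matte and Stockmeyer [KMS] used (8) to absorb errors at critical coupling for quantized fields. Here one lemma controls the errors both near the nucleus and far from it.

**Lemma 5.** *Let $S$ be self-adjoint in $\mathcal H$ and $\Pi=\mathbf 1_{(-\infty,0]}(S)$. Let $\theta$ be a bounded function such that $\theta\operatorname{dom}D\subset\operatorname{dom}S$ and $W=S\theta-\theta D$ is bounded. Then*
$$\big\||S|^s\,\Pi\theta\psi\big\|\le\Gamma(1-s)\|W\|\|\psi\|\qquad(\psi\in\mathcal D_+,\ 0\le s<1).$$

*Proof.* Differentiate $e^{-t|S|}\Pi\theta e^{-t|D|}\psi$, using $-|S|\Pi=S\Pi$ and $|D|\psi=D\psi$. Integration gives
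$$\Pi\theta\psi=-\int_0^\infty e^{-t|S|}\,\Pi We^{-t|D|}\psi\,dt.$$
Now use $\||S|^se^{-t|S|}\|\le t^{-s}$ and $\|e^{-t|D|}\|\le e^{-t}$. ∎

We claim that for every $\varepsilon>0$ there are $\eta\in C_c^\infty$ and $C$ such that
$$\langle\psi,(D+V)\psi\rangle\ge1-2\varepsilon+\|\eta\psi\|_{1/4}^2-C\|\eta\psi\|\qquad(\psi\in\mathcal D_+,\ \|\psi\|=1).\tag{9}$$
Choose smooth real $\eta,\chi$ with $\eta^2+\chi^2=1$, where $\chi=0$ for $|x|\le R$, $\chi=1$ for $|x|\ge2R$, and $\|\nabla\chi\|_\infty=O(1/R)$. By (1),
$$D+V=\eta(D+V)\eta+\chi(D+V)\chi.$$

*The outer part.* We have $D\ge1-2|D|(1-P)$. Lemma 5 with $S=D$, $\theta=\chi$ and $s=1/2$ gives
$$\langle\chi\psi,(D+V)\chi\psi\rangle\ge\|\chi\psi\|^2-2\pi\|\nabla\chi\|_\infty^2-\omega_R\ge1-\varepsilon-\|\eta\psi\|$$
for large $R$. Fix such an $R$.

*The inner part.* Put $u=\eta\psi\in H^1$, $u_+=Qu$ and $u_-=u-u_+$. The operator
$$T\eta-\eta D=-i\alpha\cdot\nabla\eta-\eta(\alpha\cdot A+\beta)$$
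is bounded, so Lemma 5 with $S=T$ gives $\|u_-\|_{3/4}\le C$.

On $\operatorname{supp}\eta$ we have $\alpha\cdot A+\beta+V\ge-\gamma_c/|x|-C$. Therefore
$$\begin{aligned}\langle u,(D+V)u\rangle\ge{}&\big\langle u_+,(|p|-\gamma_c|x|^{-1})u_+\big\rangle-C\|u\|^2\\&-\langle u_-,|p|u_-\rangle-\gamma_c\operatorname{Re}\big\langle|x|^{-1/4}(u+u_+),\,|x|^{-3/4}u_-\big\rangle.\end{aligned}$$
The second line has modulus at most $C\|u\|_{1/4}\|u_-\|_{3/4}\le C_2\|u\|_{1/4}$. Moreover,
$$\|u\|_{1/4}^2-\|u_+\|_{1/4}^2=\|u_-\|_{1/4}^2\le\|u_-\|\,\|u_-\|_{1/2}\le C\|u\|.$$
Apply (8) with $L=1+C_2^2/(4\varepsilon)$. Since $\|u\|\le1$, we get
$$\langle u,(D+V)u\rangle\ge L\|u\|_{1/4}^2-C_2\|u\|_{1/4}-C\|u\|\ge\|u\|_{1/4}^2-\varepsilon-C\|u\|.$$
Adding the two parts proves (9).

By (9), $B_{\min}$ is bounded below. The inequality extends to unit vectors in the form domain of $B$, because the $H^{1/4}$ norm is lower semicontinuous on $\mathcal H$.

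Let $\lambda\in\sigma_{\rm ess}(B)$, and choose unit vectors $\psi_n\rightharpoonup0$ with $(B-\lambda)\psi_n\to0$. By (9), the sequence $\eta\psi_n$ is bounded in $H^{1/4}$. Rellich's theorem then gives $\|\eta\psi_n\|\to0$. Using (9) again, we find $\lambda\ge1-2\varepsilon$. Since $\varepsilon$ is arbitrary, $\lambda\ge1$.

Finally, let $\gamma<\gamma_c$. Semiboundedness for the two potentials $\pm(\gamma_c/\gamma)V$ gives
$$|\langle\psi,V\psi\rangle|\le(\gamma/\gamma_c)\langle\psi,D\psi\rangle+C\|\psi\|^2\qquad(\psi\in\mathcal D_+).$$
So the form norm of $B$ is equivalent to $\||D|^{1/2}\psi\|$, which identifies the form domain. ∎

## 4. Existence of eigenvalues

Together with Theorem 2, the following contains [MS, Theorem 2.6].

**Proposition 6.** *Assume (H) with $\gamma\le\gamma_c$, and let $\lambda\ge1$. Suppose there are unit vectors $\psi_n\in C_c^\infty$ supported in $\{|x|\ge R_n\}$, with $R_n\to\infty$ and $(D-\lambda)\psi_n\to0$. Then $\lambda\in\sigma_{\rm ess}(B)$.*

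*Suppose in addition that $\lambda=1$, that $V\le-q$ with $q=c\min(1,|x|^{-1})$ and $c>0$, and that*
$$\beta\psi_n=\psi_n,\quad\operatorname{supp}\psi_n\subset\{R_n<|x|<2R_n\},\quad R_{n+1}\ge2R_n,\quad\|(D-1)\psi_n\|=O(1/R_n).$$
*Then $B$ has infinitely many eigenvalues below $1$, accumulating at $1$.*

*Proof.* For $\psi\in\operatorname{dom}D$ and $w=(1-P)\psi$, the spectral theorem gives
$$\|w\|\le\|Dw\|\le\|(D-\lambda)w\|\le\|(D-\lambda)\psi\|.\tag{10}$$
Hence $w_n=(1-P)\psi_n$ satisfies $w_n\to0$ and $Vw_n\to0$. Thus $\|P\psi_n\|\to1$, $P\psi_n\rightharpoonup0$, and
$$(B-\lambda)P\psi_n=P\big((D-\lambda)\psi_n+V\psi_n-Vw_n\big)\to0.$$
This proves the first claim.

For the second, let $\psi=\sum_{n\ge n_0}c_n\psi_n$ be a nonzero finite sum. By (2), $\langle\psi,(D-1)\psi\rangle=0$. Using (10) and the disjointness of the supports, we obtain for large $n_0$
$$\begin{aligned}\langle P\psi,(B-1)P\psi\rangle&\le-\langle w,(D-1)w\rangle-\tfrac12\|q^{1/2}\psi\|^2+c\|w\|^2\\&\le\sum_n|c_n|^2\Big(\frac C{R_n^2}-\frac c{4R_n}\Big)<0.\end{aligned}$$
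In particular $P\psi\ne0$. So $B-1$ is negative on an infinite-dimensional subspace, and Theorem 2 completes the proof. ∎
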